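# Hörmander's theorem for arbitrary additive Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $dX=a(X)\,dt+dZ$ in $\mathbb R^n$, where the Lévy process $Z$ may be degenerate and its Lévy measure may be singular. For analytic $a$ we prove a necessary and sufficient condition for $X_t$ to have a density. For smooth $a$ satisfying a quantitative Hörmander condition, we prove that $X$ has smooth densities under the optimal condition on the noise, that of Hartman and Wintner. We also show that for smooth drifts Hörmander's condition does not preserve the mere existence of densities. These results and a further example answer two questions of Simon and one of Kulik.

## 1. Introduction and results

Let $Z$ be a Lévy process in $\mathbb R^n$ with Gaussian covariance $Q$, Lévy measure $\nu$ and exponent $\psi$, so that $\mathbb E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$. Consider

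$$X_t=x+\int_0^t a(X_s)\,ds+Z_t. \tag{1}$$

We write "a.c." for "absolutely continuous". A law on a zero-dimensional space counts as a.c.

### Previous results

*Linear drift $a(x)=Mx$.* Priola and Zabczyk [PZ] obtained densities under Kalman's condition and a regularity assumption on $\nu$. Bodnarchuk and Kulik [BK] characterized the systems that regularize every non-degenerate noise, and proved smoothness under a Kallenberg-type condition. Simon [Si] gave a necessary and sufficient condition for a density when $M$ is invertible. For singular $M$ he asked two questions:

- If $Z_t$ is a.c., is $X_t$ a.c.?
- If $Z$ is real and $Z_1$ is a.c., is $(Z_1,\int_0^1Z_s\,ds)$ a.c.?

*Nonlinear drift and general $\nu$.* Nourdin and Simon [NS] treated $n=1$. Kulik [K1, K2] gave sufficient conditions in higher dimension, including one of bracket type, under which varying the jump times produces every direction. He also proved smoothness for non-degenerate drifts and finite-variation noise. In [K2, §2.1] he asked whether a density exists whenever $\det\nabla a(x)\ne0$ and $\nu$ has infinite mass outside every linear hyperplane (Yamazato's condition).

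*Smooth densities under Hörmander's condition.* Kunita [Ku], building on Picard [Pi], assumes the order condition $\int_{|z|\le r}|z|^2\nu(dz)\ge cr^{2-\alpha}$ for some $\alpha>0$. Zhang [Zh], Song and Zhang [SZ], and Hao, Peng and Zhang [HPZ] assume stable or stable-like Lévy measures with smooth densities. Several of these works allow multiplicative noise, which is not treated here.

### Notation

Let $V$ be the smallest subspace that contains $\operatorname{ran}Q$ and satisfies $\nu(V^c)<\infty$ (compare [BK]). Then
$$Z_t=Z^0_t+bt+Z^c_t,$$
where $Z^0$ is a $V$-valued Lévy process, $b\in V^\perp$, and $Z^c$ is the independent compound Poisson process of jumps outside $V$. Put $A=a+b$.

We regard elements of $V$ as constant vector fields and write $[Y,Y']=\nabla Y'\,Y-\nabla Y\,Y'$. A *bracket of order* $j\ge0$ is a field
$$[G_j,[\dots,[G_1,v]\dots]],\qquad v\in V,\quad G_i\in\{A\}\cup V.$$
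Let $\mathcal I$ be the span of the brackets of order at least 1. Equivalently, $\mathcal I=[\mathfrak g,\mathfrak g]$, where $\mathfrak g$ is the Lie algebra generated by $A$ and $V$. Put $\mathcal I(y)=\{Y(y):Y\in\mathcal I\}$. The parabolic Hörmander condition at $y$ is $V+\mathcal I(y)=\mathbb R^n$.

### New results

**Theorem 1.** *Let $a$ be real-analytic and let $Z$ be any Lévy process. Fix $x$ and $t>0$, and assume that the solution of (1) almost surely does not explode on $[0,t]$. Then*
$$X_t\text{ is a.c.}\iff\text{the image of }Z_t\text{ in }\mathbb R^n/\mathcal I(x)\text{ is a.c.}$$

The question for (1) thus reduces exactly, at each fixed time, to the classical question for one linear projection of the noise. That classical question is the case $a=0$, and we do not address it. Theorem 1 has the following consequences.

1. If Hörmander's condition holds at $x$ and $Z^0_t$ is a.c. in $V$, then $X_t$ is a.c. This answers both of Simon's questions affirmatively.
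2. If $\mathcal I(x)=\mathbb R^n$, then $X_t$ is a.c., however singular the noise. This answers Kulik's question affirmatively for analytic drifts.
3. For $a(x)=Mx$ we have $\mathcal I(x)=\sum_{j\ge1}M^jV$, which gives the criterion for all Ornstein–Uhlenbeck processes. For invertible $M$ this space contains $V$, and we recover the theorem of [Si].

For smoothness we use the Hartman–Wintner condition [HW, KS] along $V$. With $\xi_V$ the orthogonal projection of $\xi$ on $V$, it reads
$$\frac{\psi_*(B)}{\log B}\xrightarrow[B\to\infty]{}\infty,\qquad \psi_*(B):=\inf_{|\xi_V|\ge B}\operatorname{Re}\psi(\xi). \tag{HW}$$

**Theorem 2.** *Let $a$ be smooth, with bounded derivatives of every positive order, and assume (HW). Suppose that finitely many brackets $Y_1,\dots,Y_m$ satisfy*
$$\sum_l\langle Y_l(y),\eta\rangle^2\ge c\,\varrho(y)^{-K}|\eta|^2\qquad(y,\eta\in\mathbb R^n)$$
*for some $c>0$ and $K\ge0$, where either*

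*(i) $\varrho=1$ and $a$ is bounded, or*

*(ii) $\varrho(y)=1+|y|$ and $Z_1$ has moments of all orders.*

*Then for every $t>0$, $X_t$ has a density $p_t(x,y)$ that is smooth in $(x,y)$. In case (i), $p_t\in C_b^\infty(\mathbb R^{2n})$.*

No regularity, symmetry or order condition is imposed on $\nu$. For example, $\nu=\sum_k k^2\delta_{2^{-k}}$ on a line is allowed.

Condition (HW) is optimal, because it is equivalent to $Z^0_t$ having a $C_b^\infty$ density on $V$ for all $t>0$. Sufficiency is Fourier inversion. For necessity, remove the jumps larger than 1. This changes $\operatorname{Re}\psi$ by $O(1)$ and convolves the density with a finite signed measure. The new density $p$ is Lipschitz and has a first moment, so $\|p(\cdot+h)-p\|_{L^1}\le C|h|^{1/(d+1)}$ with $d=\dim V$. Hence $e^{-t\operatorname{Re}\psi(\xi)}\le C_t|\xi_V|^{-1/(d+1)}$ for every $t>0$, which is (HW). So (HW) is already necessary for $a=0$, although particular drifts can smooth a rougher noise [K2].

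Theorems 1 and 2 suggest that a smooth Hörmander drift should preserve absolute continuity. This is false.

**Theorem 3.** *There are a subordinator $Z$, with $Z_t$ a.c. for every $t>0$, and a function $F\in C_c^\infty(\mathbb R^2)$ such that the solution of*
$$dw=v\,dt,\qquad dv=F(w,v)\,dt+dZ,\qquad (w_0,v_0)=(0,1)$$
*is not a.c. at time 1.*

This equation satisfies Hörmander's condition uniformly, with brackets of order at most 1. Kulik's question also has a negative answer without analyticity.

**Proposition 4.** *There are $a\in C_c^\infty(\mathbb R^3;\mathbb R^3)$ with $\det\nabla a(0)\ne0$, and a Lévy process satisfying Yamazato's condition, such that $X_1$ started from $0$ is not a.c.*

The variation of jump times in Section 2 comes from [DLS, NS, K1, Si]. Section 3 uses no Malliavin calculus. It borrows Hörmander's idea [Hö] of measuring regularity by differences along flows, and it parallels Morimoto's superlogarithmic criterion [Mo] for differential operators. Notation introduced in a section is local to it.

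## 2. Proof of Theorem 1

In §2.1 and §2.2 we study the *reduced equation*
$$X_r=y+\int_0^rA(X_u)\,du+Z^0_r$$
and write $Z$ for $Z^0$. Statements about time $s$ are understood on the event that the solution exists on $[0,s]$.

### 2.1. Geometry

For $G,Y\in\mathfrak g$, the pull-back $r\mapsto((e^{rG})^*Y)(y)$ under the local flow of $G$ is analytic. Its derivatives at $0$ are $(\operatorname{ad}_G^jY)(y)$. Hence
$$((e^{rG})^*Y)(y)-Y(y)\in\mathcal I(y).$$
It follows that the local flows of $\mathfrak g$ carry the spaces $\mathcal I(y)$ onto one another. They also leave unchanged the space
$$\mathfrak n(y):=\{Y\in\mathfrak g:Y(y)\in\mathcal I(y)\}.$$
Taking $G=v\in V$ gives
$$\mathcal I(y+v)=\mathcal I(y),\qquad A(y+v)-A(y)\in\mathcal I(y). \tag{2}$$
The set $O=\{y:V+\mathcal I(y)=\mathbb R^n\}$ is open and $V$-invariant. By analyticity it is empty or has full measure.

**Lemma 5.** *If $y\in O$, the solution stays in $O$. If $y\notin O$, then $X_s$ lies in a deterministic null set.*

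*Proof.* Nagano's theorem [Na] says that a Lie algebra of analytic vector fields partitions the manifold into connected immersed submanifolds, called leaves, whose tangent spaces are the values of the algebra. Apply it to $\mathbb R(\partial_t+A)+V+\mathcal I$ on $\mathbb R\times\mathbb R^n$.

The leaves are $V$-invariant. By (2), each field $\partial_t+A(\cdot+v)$ with $v\in V$ is tangent to them. The curve $(r,X_r-Z_r)$ solves the ODE with field $\partial_t+A(\cdot+Z_r)$. By local existence inside a leaf and uniqueness in the ambient space, the leaf containing this curve is locally constant in $r$. So $(r,X_r)$ stays in the leaf of $(0,y)$.

That leaf has dimension $1+\dim(V+\mathcal I(y))$, which gives the first assertion. Time is a submersion on the leaf. So if $y\notin O$, its slice at time $s$ is a countable union of submanifolds of dimension less than $n$. ∎

**Lemma 6.** *Suppose $O\neq\emptyset$. There are a splitting $\mathbb R^n=E\oplus F$ with $E\subset V$ and projections $p,q$, a vector $c\in E$, a Borel map $H:F\to E$ and a countable subgroup $\Gamma\subset E$ with the following properties. For every $y\in O$, we have $\mathbb R^n=E\oplus\mathcal I(y)$ and $V\cap\mathcal I(y)\subset F$, and*
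$$p(X_s)+H(q(X_s))\in p(y)+H(q(y))+cs+p(Z_s)+\Gamma. \tag{3}$$

*Proof.* On $O$ the fields of $\mathfrak g$ span $\mathbb R^n$, so compositions of their flows reach a neighbourhood of each point. Thus $\dim\mathcal I(y)$ and $\mathfrak n(y)$ are locally constant on $O$.

They are in fact constant. Let $y_0,y_1\in O$ and $r=\dim\mathcal I(y_0)$. The wedge product of any $r+1$ fields in $\mathfrak n(y_0)$ vanishes near $y_0$, hence everywhere. So their values at $y_1$ span a space of dimension at most $r$, which contains $\mathcal I(y_1)$. By symmetry $\dim\mathcal I(y_1)=r$. It follows that $\mathfrak n(y_0)\subset\mathfrak n(y_1)$, and equality holds by symmetry. Call this space $\mathfrak n$.

Let $W=V\cap\mathfrak n$. Choose a complement $E$ of $W$ in $V$, and a complement $F\supset W$ of $E$ in $\mathbb R^n$. Then $\mathbb R^n=E\oplus\mathcal I(y)$ on $O$. Let $\omega_y$ be the projection onto $E$ along $\mathcal I(y)$. This is a smooth, $V$-invariant, $E$-valued one-form on $O$, equal to $p$ on $V$.

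For $Y\in\mathfrak g$, the field $Y-\omega_{y_0}(Y(y_0))$ belongs to $\mathfrak n$. So $\omega(Y)$ is constant on $O$. Put $c=\omega(A)$. Since $\omega$ vanishes on $[\mathfrak g,\mathfrak g]$,
$$d\omega(Y,Y')=Y\omega(Y')-Y'\omega(Y)-\omega([Y,Y'])=0.$$
Therefore $\omega=dp+q^*\alpha$ for a closed form $\alpha$ on $q(O)$. The periods of $\alpha$ generate a countable group $\Gamma$, because $q(O)$ has countably many components, each with countable fundamental group. Let $H$ be a Borel branch of a primitive of $\alpha$, extended by zero.

Integrate $\omega$ along the Lipschitz path $r\mapsto X_r-Z_r$, and then along the segment from $X_s-Z_s$ to $X_s$. Both lie in $O$. By $V$-invariance the first integral is $\int_0^s\omega_{X_r}(A(X_r))\,dr=cs$. The second is $p(Z_s)$. This proves (3). ∎

### 2.2. Variations that fix $Z_s$

Let $J$ solve $\dot J_r=\nabla A(X_r)J_r$ with $J_0=I$. For a vector field $Y$ put $Y_r^\sharp=J_r^{-1}Y(X_r)$. Let $S$ be the random subspace spanned by

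- the jumps of $A^\sharp$ on $(0,s)$, and
- the vectors $(\partial_gA)^\sharp_r$ with $g\in\operatorname{ran}Q$ and $0\le r<s$.

**Lemma 7.** *Almost surely, $\mathcal I(X_s)\subset J_sS$.*

*Proof.* Define two deterministic spaces of analytic vector fields.

- $Y\in\mathcal J$ if almost surely $Y_r^\sharp\in S$ for all $r\in[0,s)$.
- $Y\in\mathcal K$ if almost surely all jumps of $Y^\sharp$ on $(0,s)$ lie in $S$, and $\partial_gY\in\mathcal J$ for all $g\in\operatorname{ran}Q$.

By definition $A\in\mathcal K$.

*Step 1: $\mathcal J\subset\mathcal K$.* Let $Y\in\mathcal J$. The condition on jumps is clear. Fix $g\in\operatorname{ran}Q$. As $h\downarrow0$, $Z_h/\sqrt h$ converges in law to $N(0,Q)$. By Blumenthal's zero-one law, almost surely for each rational $r$ there are $h_j\downarrow0$ with $(Z_{r+h_j}-Z_r)/\sqrt{h_j}\to g$. Since $J^{-1}$ and $X-Z$ are Lipschitz in time,
$$(Y^\sharp_{r+h_j}-Y^\sharp_r)/\sqrt{h_j}\to(\partial_gY)^\sharp_r.$$
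The limit lies in $S$. Right-continuity extends this to all $r$, so $\partial_gY\in\mathcal J$.

*Step 2: $\partial_v\mathcal K\subset\mathcal J$ for all $v\in V$.* Let $U$ be the subspace of those $v\in V$ for which this holds. It contains $\operatorname{ran}Q$. Let $Y\in\mathcal K$. By Step 1, all derivatives of $Y$ of positive order along $U$ lie in $\mathcal J$. By analyticity, almost surely
$$J_r^{-1}\big(Y(X_r+u)-Y(X_r)\big)\in S\qquad(u\in U,\ r<s). \tag{4}$$

Suppose $U\ne V$. Then $\nu(V\setminus U)=\infty$. Write $z'$ for the component of $z$ orthogonal to $U$. By compactness of the sphere there is a unit vector $\theta\in V\cap U^\perp$, independent of $Y$, such that each set
$$\{z\in V\setminus U:\ |z|<\varepsilon,\ |z'/|z'|-\theta|<\varepsilon\}$$
has infinite $\nu$-mass. Almost surely, for every $\varepsilon$, jumps in this set occur at a dense set of times.

At such a jump time $r$, the definition of $\mathcal K$ and (4) with $u=z'-z$ give
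$$J_r^{-1}\big(Y(X_{r-}+z')-Y(X_{r-})\big)\in S.$$
Divide by $|z'|$, and let $\varepsilon\to0$ and $r\downarrow r_0$. We get $(\partial_\theta Y)^\sharp_{r_0}\in S$ for every $r_0<s$. Thus $\theta\in U$, a contradiction.

*Step 3: $[A,\mathcal J]\subset\mathcal J$.* Let $Y\in\mathcal J$. By (4) with $U=V$,
$$J_r^{-1}Y(X_r-Z_r+Z_{r_0})\in S\qquad(r,r_0<s).$$
The right derivative of this expression at $r=r_0$ is $[A,Y]^\sharp_{r_0}$.

So $\mathcal J$ contains each $\partial_vA$ and is stable under $\partial_v$ and $[A,\cdot]$. Hence $\mathcal I\subset\mathcal J$. The space $\mathcal I$ has a countable spanning set, and $X$ is almost surely continuous at $s$. Letting $r\uparrow s$ finishes the proof. ∎

**Lemma 8.** *For $y\in O$, the law of $(q(X_s),Z_s)$ is a.c. with respect to $\mathrm{Leb}_F\otimes\mathrm{Law}(Z_s)$.*

*Proof.* Enumerate the jump sizes on $(0,s)$ as $z_1,z_2,\dots$, independently of the jump times, and pad with zeros if necessary. The corresponding times $T_i$ are i.i.d. uniform and independent of the sizes.

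Expand the Gaussian part as $B_r=(r/s)B_s+\sum_j\gamma_jh_j(r)$. Here the $\gamma_j$ are i.i.d. standard normal and independent of $B_s$. The $h_j$ are nonzero multiples of the functions $\sin(k\pi r/s)g$, with $k\ge1$ and $g$ in an eigenbasis of $\operatorname{ran}Q$. The sum is empty if $Q=0$.

Fix $m$ and condition on everything except $\Theta=(T_i,\gamma_i)_{i\le m}$. Then $\Theta$ has a density and $Z_s$ is fixed. Consider a bounded perturbation $\delta$ of the path $Z$ with $\delta_s=0$ and small $L^1$ norm. By Gronwall's lemma and variation of constants, the perturbed solution exists and $X_s$ changes by
$$J_s\int_0^sJ_r^{-1}\big(A(X_r+\delta_r)-A(X_r)\big)\,dr+O(\|\delta\|_{L^1}^2).$$
So $X_s$ is a locally Lipschitz function of $\Theta$ on the open set of non-explosion. Almost surely,
$$\partial_{T_i}X_s=-J_s(A^\sharp_{T_i}-A^\sharp_{T_i-}),\qquad \partial_{\gamma_j}X_s=J_s\int_0^sJ_r^{-1}\nabla A(X_r)h_j(r)\,dr.$$

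By completeness of the sine system, these vectors, over all $i$ and $j$, span $J_sS$. By Lemmas 5–7, $q(J_sS)=F$. So almost surely there is an $m$ for which $\Theta\mapsto q(X_s)$ has surjective differential.

By the coarea formula, the conditional law of $q(X_s)$ on that event is a.c. A null set of the product measure has Lebesgue-null sections for almost every value of $Z_s$. Taking the union over $m$ proves the lemma. ∎

### 2.3. Conclusion

We return to the full noise. The event that $Z^c$ has no jump on $[0,t]$ has positive probability and is independent of $Z^0$. So the image of $Z_t$ in $\mathbb R^n/\mathcal I(x)$ is a.c. if and only if that of $Z_t^0$ is. By Lemma 6 this is equivalent to
$$x\in O\quad\text{and}\quad p(Z^0_t)\text{ is a.c. in }E. \tag{5}$$

Suppose $X_t$ is a.c. Then so is the solution of the reduced equation, and $x\in O$ by Lemma 5. By Fubini's theorem the left side of (3), with $s=t$, is a.c. in $E$. Since $\Gamma$ is countable, $p(Z_t^0)$ is a.c.

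Conversely, assume (5). Condition on $Z^c$, with jump times $0=t_0<t_1<\dots<t_{m-1}<t_m=t$ (the endpoints are not jumps). Put
$$\xi_i=q(X_{t_i-}),\qquad D_i=Z^0_{t_i}-Z^0_{t_{i-1}}.$$
Apply Lemma 8 and the Markov property on successive intervals. Each starting point lies in $O$ almost surely, because $\xi_i$ is a.c. and $O=E+q(O)$ has full measure. So the law of $(\xi_i,D_i)_{i\le m}$ is a.c. with respect to $\bigotimes_i(\mathrm{Leb}_F\otimes\mathrm{Law}(D_i))$.

Summing (3) over the intervals gives, for some Borel function $\Phi$,
$$q(X_t)=\xi_m,\qquad p(X_t)\in p(D_1+\dots+D_m)+\Phi(\xi_1,\dots,\xi_m)+\Gamma.$$
Let $N\subset\mathbb R^n$ be null. For almost every $\xi_m$, the section of $N+\Gamma$ over $\xi_m$ is null in $E$. Also $p(D_1+\dots+D_m)=p(Z_t^0)$ is a.c. Fubini's theorem for the product measure gives $\mathbb P(X_t\in N)=0$. ∎

## 3. Proof of Theorem 2

The idea is as follows. If a wave of frequency $R$ is damped by only a power of $R$, then at some time it is almost invariant under the random flow. We show that it is then almost invariant under displacements in all directions that are much longer than its wavelength, which is impossible.

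Absorb $b$ into the drift, so that the drift is $A$ and $Z=Z^0+Z^c$. Let $\phi_s(x)$ be the solution started at $x$, let $P_sf=\mathbb E[f\circ\phi_s]$, and let $\|\cdot\|$ be the $L^2$ norm.

The noise is additive. So for $s\le t$, all derivatives of positive order of $\phi_s$ and $\phi_s^{-1}$ are bounded by deterministic constants, and $\nabla\phi_s-I=O(s)$ in every $C_b^l$. With $\kappa=\|\operatorname{div}A\|_\infty$, and using duality for $l<0$,
$$\|g\circ\phi_s\|^2\le e^{\kappa s}\|g\|^2,\qquad\|g\circ\phi_s\|_{H^l}\le C_l\|g\|_{H^l}\quad(l\in\mathbb Z).$$

Fix $\chi\in C_c^\infty$. For $R=|\xi|\ge2$, put $f(y)=\chi(y)e^{i\xi\cdot y}$ and $u_s=P_sf$. Then
$$\|u_s\|_{H^l}\le C_lR^l\qquad(l\in\mathbb Z,\ s\le t). \tag{6}$$

**Claim.** *For every $N$, $\|u_t\|=O(R^{-N})$. In case (i) this is uniform over translates of $\chi$.*

Interpolating with (6) then gives the same decay in every $H^l$, hence in every $C_b^l$. Since $u_t(x)$ is the Fourier transform of $\chi(y)P_t(x,dy)$ at $\xi$, Fourier inversion proves the theorem.

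Suppose the claim fails. Then $\|u_t\|\ge R^{-N}$ for some $N$ along a sequence with $R\to\infty$. In case (i) the translate of $\chi$ may vary along it. All limits below are taken along this sequence. Let $k\ge1$ bound the orders of $Y_1,\dots,Y_m$, and put
$$\tau=R^{-1/(10k)},\qquad\rho=R^{-2/3}.$$

### Step 1. A time window with little dissipation

Let $L=A\cdot\nabla-\psi(D)$, and let $\mathcal E(u)=\int\operatorname{Re}\psi\,|\hat u|^2$ with the unitary Fourier transform. The map $s\mapsto u_s$ is $C^1$ in $L^2$, with derivative $P_sLf=Lu_s$. Integration by parts, valid because $A$ grows at most linearly, gives
$$\frac d{ds}\|u_s\|^2=-2\mathcal E(u_s)-\int(\operatorname{div}A)|u_s|^2.$$
In particular $\|u_s\|\ge e^{-\kappa t/2}R^{-N}$ for $s\le t$. Put $e(s)=\mathcal E(u_s)/\|u_s\|^2$. Then
$$\frac d{ds}\log\|u_s\|=-e(s)+O(1),\qquad\text{so}\qquad\int_0^te(s)\,ds\le C\log R.$$
By averaging there is $s_0\in[0,t/2]$ such that, with $s_j=s_0+j\tau$,
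$$\sum_{j=0}^ke(s_j)+\frac1\tau\int_{s_0}^{s_k}e(s)\,ds\le C\log R.$$
Put $U_j=u_{s_j}/\|u_{s_0}\|$ for $0\le j\le k$. Since $\tau\log R\to0$,
$$\|U_j\|\to1,\qquad\mathcal E(U_j)\le C\log R.$$

Now use $\|u\|_{H^{\pm1}}\le\|u\|^{1-1/l}\|u\|_{H^{\pm l}}^{1/l}$ with $l>20N$. By (6) and the lower bound on $\|u_s\|$, for large $R$,
$$\|U_j\|_{H^1}\le R^{21/20},\qquad\|U_j\|_{H^{-1}}\le R^{-19/20}. \tag{7}$$

### Step 2. Two approximate symmetries

For $v\in V$, Plancherel's theorem gives
$$\|U_j(\cdot+v)-U_j\|^2\le|v|^2B^2\|U_j\|^2+4\mathcal E(U_j)/\psi_*(B).$$
Take $B=\tau^{-1/4}$, a fixed positive power of $R$. By (HW),
$$\sup_{v\in V,\ |v|\le\tau^{1/3}}\|U_j(\cdot+v)-U_j\|\to0. \tag{8}$$

Next, $U_{j+1}=\mathbb E[U_j\circ\phi_\tau]$. Hence
$$\mathbb E\|U_j\circ\phi_\tau-U_{j+1}\|^2\le e^{\kappa\tau}\|U_j\|^2-\|U_{j+1}\|^2\to0.$$
With probability tending to 1, $Z_r\in V$ and $|Z_r|\le\tau^{1/3}$ for all $r\le\tau$. This follows from Doob's inequality after discarding $Z^c$ and the large jumps.

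So for each large $R$ we can fix one sample path with this property, in such a way that $\|U_j\circ\phi_\tau-U_{j+1}\|\to0$ for all $j<k$. For this path set
$$\Psi(x)=\phi_\tau(x)-Z_\tau=x+\int_0^\tau A(\phi_r(x))\,dr.$$
Since $U_j\circ\phi_\tau=U_j(\cdot+Z_\tau)\circ\Psi$, (8) gives
$$\|U_j\circ\Psi-U_{j+1}\|\to0\qquad(0\le j<k). \tag{9}$$

### Step 3. Generating further symmetries

Write $g\approx g'$ if $\|g-g'\|\to0$. This relation is preserved by composition with maps whose gradients tend uniformly to $I$. If $\Phi,\Phi'$ are two such maps, integration along $\theta\Phi+(1-\theta)\Phi'$ gives
$$\|U_j\circ\Phi-U_j\circ\Phi'\|\le C\|\Phi-\Phi'\|_\infty\|\nabla U_j\|.$$
By (7), the right side tends to zero when $\|\Phi-\Phi'\|_\infty=O(\rho^2)$.

Let $Y$ be a vector field, depending on $R$ and bounded in each $C_b^l$ uniformly in $R$. Put $T_Y(x)=x+\rho Y(x)$. Call $Y$ *$j$-good* if
$$U_i\circ T_{\lambda Y}\approx U_i\quad\text{for }j\le i\le k,\text{ uniformly in }|\lambda|\le1.$$
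By (8), each $v\in V$ is $0$-good. Sums and differences of $j$-good fields are $j$-good, because $T_Y\circ T_{Y'}=T_{Y+Y'}+O(\rho^2)$.

Let $Y$ be $j$-good and put $\Psi^*Y=(\nabla\Psi)^{-1}Y\circ\Psi$. Taylor's formula gives
$$\Psi\circ T_{\lambda\Psi^*Y}=T_{\lambda Y}\circ\Psi+O(\rho^2).$$
By (9), for $j\le i<k$,
$$U_{i+1}\circ T_{\lambda\Psi^*Y}\approx U_i\circ\Psi\circ T_{\lambda\Psi^*Y}\approx U_i\circ T_{\lambda Y}\circ\Psi\approx U_i\circ\Psi\approx U_{i+1}.$$
So $\Psi^*Y$ is $(j+1)$-good. The same argument with (8) shows that $Y(\cdot+\tau v)$ is $j$-good for $v\in V$. Thus the operations
$$\Delta_AY=\Psi^*Y-Y,\qquad\Delta_vY=Y(\cdot+\tau v)-Y$$
send $j$-good fields to $(j+1)$-good fields. To each bracket $Y_l=[G_j,[\dots,[G_1,v]\dots]]$, of order $j=j_l\le k$, we associate the $k$-good field
$$\widetilde Y_l=\Delta_{G_j}\cdots\Delta_{G_1}v.$$

### Step 4. These fields span

Write $g=\mathcal O(\delta)$ if $|\partial^\alpha g|\le C_\alpha\delta\,\varrho^{C_\alpha}$ for every multi-index $\alpha$. On the chosen path, $\phi_r-\mathrm{id}=\mathcal O(\tau^{1/3})$ for $r\le\tau$. Therefore
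$$\Psi=\mathrm{id}+\tau A+\mathcal O(\tau^{4/3}).$$
For $Y=\mathcal O(1)$ and $G\in\{A\}\cup V$, Taylor's formula gives $\tau^{-1}\Delta_GY=[G,Y]+\mathcal O(\tau^{1/3})$. By induction,
$$\widetilde Y_l=\tau^{j_l}\big(Y_l+\mathcal O(\tau^{1/3})\big).$$

Let $\Omega=\{\varrho\le R^\varepsilon\}$, with $\varepsilon>0$ fixed and small. On $\Omega$ the errors $\mathcal O(\tau^{1/3})$ are $o(R^{-K\varepsilon/2})$. Let $\widetilde Y(x)$ be the $n\times m$ matrix with columns $\widetilde Y_l(x)$. By the bracket hypothesis, for $x\in\Omega$ it has a right inverse $\sigma(x)$ with
$$|\sigma(x)|\le C\tau^{-k}R^{K\varepsilon/2}\le R^{1/5}.$$

Moreover $\|U_k\|_{L^2(\Omega)}\to1$. In case (i), $\Omega=\mathbb R^n$. In case (ii), Gronwall's lemma gives $|x|\le C(1+|\phi_s(x)|+\sup_{r\le t}|Z_r|)$. The moment assumption then yields $|u_s(x)|\le C_l(1+|x|)^{-l}$ for every $l$. So $\|u_s\|_{L^2(\Omega^c)}=o(R^{-N})$.

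### Step 5. Contradiction

Let $\varphi$ be a smooth probability density with compact support in $(-1,1)^m$, and define
$$\overline U(x)=\int U_k\big(x+\rho\widetilde Y(x)\lambda\big)\varphi(\lambda)\,d\lambda.$$
By Step 3, $\overline U\approx U_k$. Hence $\|\overline U\|_{L^2(\Omega)}\to1$.

On the other hand, write $U_k=g_0+\sum_{i=1}^n\partial_ig_i$ with all $\|g_i\|\le\|U_k\|_{H^{-1}}$. For $x\in\Omega$,
$$(\partial_ig_i)\big(x+\rho\widetilde Y(x)\lambda\big)=\rho^{-1}(\sigma(x)e_i)\cdot\nabla_\lambda\big[g_i\big(x+\rho\widetilde Y(x)\lambda\big)\big].$$
Integrate by parts in $\lambda$ and use (7):
$$\|\overline U\|_{L^2(\Omega)}\le CR^{2/3+1/5-19/20}\to0.$$
This contradiction proves the claim and the theorem. ∎

## 4. Proof of Theorem 3

Each jump will carry a list of digits at widely separated scales, and each digit will determine all finer digits in the list. Two jumps suffice to randomize the whole list, which makes $Z_t$ a.c. But a smooth force can read one digit of each jump and erase the finer ones.

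**Lemma 9.** *Given $M,D\ge1$ and $\varepsilon>0$, for every large odd prime $q$ there are probability measures $\mu_1,\dots,\mu_M$ on $\mathbb Z/q\mathbb Z$ with the following properties. Their supports are at distance greater than $D$ from each other and from $0$. Every $\mu_\sigma*\mu_{\sigma'}$ is within $\varepsilon$ of uniform in total variation.*

*Proof.* Start with independent empirical measures, each of $N=\lfloor q^{2/3}\rfloor$ uniform points. For $\xi\neq0$ we have $\mathbb E|\hat\mu_\sigma(\xi)|^4\le2/N^2$. So
$$\mathbb E\sum_{\xi\ne0}|\hat\mu_\sigma(\xi)\hat\mu_{\sigma'}(\xi)|^2\le2q/N^2\to0.$$
By Plancherel's theorem the convolutions are close to uniform with high probability. The expected proportion of points within $D$ of another point or of $0$ is $O(MDN/q)\to0$. Delete these points and renormalize. ∎

### The noise

For each *level* $k\ge1$, put $\Lambda_k=k2^{k+3}$ and $D_k=\Lambda_k+2$. Choose $m_k\ge10$ so large that the following has probability at most $2^{-k-3}$: a rate-$k$ Poisson process on $[0,1]$ has a point within $8/m_k$ of another point or of time 1. Split the positive integers into consecutive blocks $I_k$ of length $m_k$, and let $k(i)$ be the level of $i$.

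Define random digits $d_i\in\{0,\dots,q_i-1\}$, $i\in I_k$, backwards from the last index. Suppose $d_{>i}=(d_l)_{l\in I_k,\,l>i}$ is defined. It has finitely many values $\sigma$, and just one if $i$ is last. Lemma 9 gives $q_i\ge kD_k$ and measures $\mu_{i,\sigma}$, with separation $3D_k$ and error $2^{-i}$. Given $d_{>i}=\sigma$, let $d_i$ have law $\mu_{i,\sigma}$.

We will choose scales $p_1>p_2>\cdots$ such that, with $r_i=p_i/q_i$ and $r_0=1/4$,
$$r_i/p_{i+1}\in\mathbb N,\qquad\Lambda_{k(i+1)}\,p_{i+1}\le2^{-i-1}r_i\qquad(i\ge0). \tag{10}$$
In particular $\sum_{l>i}\Lambda_{k(l)}p_l\le r_i$. A *level-$k$ jump* is
$$z=\sum_{i\in I_k}(r_id_i+b_i),$$
where the $b_i$ are uniform on $p_{i+1}\mathbb Z\cap[0,r_i)$ and independent of each other and of the digits. This is a mixed-radix expansion. With $P_k=p_{\min I_k}$, we have $z\in P_{k+1}\mathbb Z\cap[0,P_k)$.

Let $Z=\sum_kZ^k$, where the $Z^k$ are independent compound Poisson processes of rate $k$ with these jumps. Since $\sum_kkP_k<\infty$, $Z$ is a subordinator.

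**$Z_t$ is a.c. for every $t>0$.** Add two independent level-$k$ jumps modulo $P_k$, revealing their coordinates from the finest to the coarsest. Each coordinate of the sum is the sum of the two corresponding coordinates and a known carry. Its conditional law is uniform for a $b$-coordinate, and within $2^{-i}$ of uniform for $d_i$.

So $Z_t^k$ modulo $P_k$ is within
$$\varepsilon_k=\sum_{i\in I_k}2^{-i}+(1+kt)e^{-kt}$$
of the uniform law on $P_{k+1}\mathbb Z/P_k\mathbb Z$. Couple the $Z_t^k$ with independent variables $U_k\in P_{k+1}\mathbb Z$ that are exactly uniform modulo $P_k$, with $\mathbb P(U_k\ne Z_t^k)\le\varepsilon_k$. By the Borel–Cantelli lemma, $U=\sum_kU_k$ converges and $Z_t-U$ lies in the countable set $\bigcup_kP_k\mathbb Z$.

For nonzero $\xi\in P_1^{-1}\mathbb Z$, take the largest $k$ with $\xi P_k\in\mathbb Z$. Then $\mathbb Ee^{2\pi i\xi U_k}=0$. So $U$ is uniform modulo $P_1$, and $Z_t$ is a.c.

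### The force

Choose closed intervals $W_i$, called *windows*, successively so that:

- the $j$-th window of level $k$ lies in $(3(j-1)/m_k,\,3j/m_k)$;
- the windows of level $k$ have total length at most $2^{-k-4}/k$;
- $W_i$ contains no endpoint of any $W_l$ with $l<i$.

Let $\kappa_i$ be smooth and nondecreasing, equal to 0 left of $W_i$ and to 1 right of it.

For $i\in I_k$ and a value $\sigma=(d_l)$ of $d_{>i}$, put
$$\gamma_i(\sigma)=\sum_{l\in I_k,\ l>i}r_ld_l\in[0,p_{i+1}).$$
Choose smooth $p_i$-periodic functions $\theta_{i,\sigma}$ with values in $[0,1]$ and disjoint supports. We require $\theta_{i,\sigma}=1$ within distance $D_kr_i$ of $r_i\operatorname{supp}\mu_{i,\sigma}$, and $\theta_{i,\sigma}=0$ within that distance of $p_i\mathbb Z$. Put $g_i=\sum_\sigma\gamma_i(\sigma)\theta_{i,\sigma}$, so that $0\le g_i\le p_{i+1}$.

Define functions of $(w,v)$ by
$$y_1=v-1,\qquad y_{i+1}=y_i+\mathbf 1_{W_i}(w)\,\kappa_i(w)\,g_i(y_i),$$
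$$F(w,v)=-v\,\chi(v)\sum_i\kappa_i'(w)\,g_i(y_i(w,v)),$$
where $\chi\in C_c^\infty$ equals 1 on $[1/2,2]$.

By the third property of the windows, $y_i$ is smooth near $W_i\times\mathbb R$. So each term of the series is smooth. Both $\|g_i'\|_\infty$ and the $C^i$ norm of the $i$-th term are at most $p_{i+1}$ times a constant that depends on the scales only through $p_1,\dots,p_i$.

Choose the scales successively so that (10) holds and both norms are at most $2^{-i-2}$. Then $F\in C_c^\infty$ and $1/2\le\partial_vy_i\le2$ for all $i$.

### A good event

Let $T$ be the exit time of $v$ from $(1/2,2)$. For $t\le T$,
$$v_t-1=Z_t-\sum_iK_i(t),\qquad K_i(t)=\int_0^tg_i(y_i(w_s,v_s))\,d\kappa_i(w_s)\in[0,p_{i+1}].$$
Consider the event that, for every $k$:

1. there are at most $\Lambda_k$ level-$k$ jumps in $[0,1]$;
2. their times are more than $8/m_k$ from each other and from 1;
3. none occurs at a time $s\le T\wedge1$ when $w_s$ is in a level-$k$ window.

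Each condition fails with probability at most $2^{-k-3}$. For the third, use the compensation formula: before $T$, the time spent in these windows is at most twice their total length. So the event has probability at least $5/8$. We work on it from now on.

By (10), $v\in[3/4,5/4]$ up to time $T\wedge1$. Hence $T>1$ and $w_1\le5/4$.

*Assign* each level-$k$ jump in $[0,1]$ to the first level-$k$ window to the right of the position $w$ at which it occurs. That window ends within distance $6/m_k$. So it is crossed completely before the next level-$k$ jump and before time 1. In particular, each window is assigned at most one jump, and the last window of each level is assigned none.

Let $G_i=\gamma_i(d_{>i})$ for the jump assigned to $W_i$, and let $G_i=0$ if there is no such jump.

**Claim.** *If $t\le1$ and $w_t\in W_i$, then $g_i(y_i(w_t,v_t))=G_i$. Consequently $K_i(t)=\kappa_i(w_t)G_i$ for all $t\le1$.*

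*Proof.* Assume the claim for all $l<i$, and let $k=k(i)$. For every $t\le1$ we then have
$$y_i(w_t,v_t)=Z_t-\sum_{l<i:\ w_t>\max W_l}G_l-\sum_{l\ge i}K_l(t). \tag{11}$$
Suppose $w_t\in W_i$, and reduce (11) modulo $p_i$.

- The jumps and the terms $G_l$ of earlier levels vanish.
- A level-$k$ jump $z$ assigned to $W_l$ with $l<i$ contributes $z-G_l\equiv\sum_{j\in I_k,\,j\ge i}b_j\in[0,r_i)$.
- A jump assigned to $W_i$ contributes $r_id_i$ plus an element of $[0,r_i)$. No other level-$k$ jump has occurred.
- The jumps of later levels and the last sum in (11) each total at most $r_i$.

So $y_i$ is within $D_kr_i$ of $r_id_i$ modulo $p_i$, where $d_i$ is read as 0 if no jump is assigned to $W_i$. By its definition, $g_i(y_i)=G_i$. ∎

Finally, take $t=1$ and $i=\max I_k$ in (11). Every level-$k$ jump was assigned to an earlier window, which has been crossed. The same computation gives
$$\operatorname{dist}\big(y_i(w_1,v_1),\,p_i\mathbb Z\big)\le D_kr_i.$$
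Since $1/2\le\partial_vy_i\le2$, the points of $[0,2]^2$ that satisfy this inequality form a set of measure $O(D_k/q_i)=O(1/k)$. The intersection of these sets over $k$ is null, and it contains $(w_1,v_1)$ with probability at least $5/8$. ∎

## 5. Proof of Proposition 4

Let $t_k=2^{-k^2}$. Let $f_k=e_2$ for even $k$ and $f_k=e_3$ for odd $k$. Put
$$z_k=t_ke_1+t_k^kf_k,\qquad Z_t=\sum_kN_k(t)z_k,$$
with independent rate-one Poisson processes $N_k$. If $\eta\cdot z_k=0$ for all large $k$, then first $\eta_1=0$ and next $\eta_2=\eta_3=0$. So Yamazato's condition holds.

Consider the numbers $\sum_jn_jt_j$ with integers $0\le n_j\le j$. Two of them with different $n_k$ are at least $t_k/2$ apart. So there is a smooth function $\beta_k$, equal to $n_k$ near each such number, with $\|\beta_k\|_{C^l}\le C_lk\,t_k^{-l}$. The curve
$$\gamma(r)=re_1+\sum_kt_k^k\beta_k(r)f_k$$
is therefore smooth, with $\gamma(0)=0$ and $\gamma'(0)=e_1$.

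Put $c(w)=(0,w,w^2/2)$. The triangular map $\Phi(r,w,y)=\gamma(r)+c(w)+ye_3$ is a diffeomorphism of $\mathbb R^3$ with $\nabla\Phi(0)=I$. Define $a$ by
$$a(\Phi(r,w,y))=(1+r)c'(w)+ye_1.$$
Then $\nabla a(0)$ permutes $e_1,e_2,e_3$, so it is invertible.

The event that $N_k(1)\le k$ for all $k$ has positive probability. On it, $Z_t=\gamma(r_t)$ for $t\le1$, where $r_t=Z_t\cdot e_1$. Direct substitution shows that the solution is
$$X_t=\Phi\Big(r_t,\int_0^t(1+r_s)\,ds,\ 0\Big).$$
So $X_1$ charges the surface $\Phi(\mathbb R^2\times\{0\})$. These paths stay in a fixed compact set, and we may cut $a$ off outside a neighbourhood of it. ∎
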